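# Optimal Membrane Rate Ratios for Symmetry-Breaking in Compartmental Reaction Kinetics Coupled by Two Bulk Species with Equal Diffusivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bulk-cell PDE-ODE model of Pelz and Ward, two species react inside well-mixed cells and diffuse between them. Formal asymptotics and computations for two small cells indicate that stable asymmetric patterns form when the ratio $\rho$ of the membrane rates is large. We determine rigorously how large $\rho$ must be when the two species have the same bulk diffusivity and degradation rate. For arbitrary stable activator-inhibitor kinetics, a symmetric steady-state is stable whenever $1\le\rho\le\rho_T$, where $\rho_T$ is the classical Turing ratio. This holds for every size, spacing and number of cells, and closely spaced cells show that the bound is optimal. For a general class of dissipative kinetics, we construct exponentially many stable asymmetric steady-states on a ring of cells above an explicit ratio. For kinetics of FitzHugh-Nagumo type we find the exact threshold for such states. It is the Turing ratio of a matrix of secant slopes, and it can be less than one. Stable asymmetric patterns therefore exist even when the two species have identical diffusivities, degradation rates and membrane rates.

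## 1 Introduction

Turing's mechanism [1] destabilizes a uniform state of a two-component reaction-diffusion (RD) system only if the inhibitor diffuses sufficiently faster than the activator. For a kinetic Jacobian $J$ with $J_{11}>0\ge J_{22}$ and $\det J>0$, the critical diffusivity ratio is

$$\rho_T(J)\equiv\left(\frac{\sqrt{-J_{12}J_{21}}+\sqrt{\det J}}{J_{11}}\right)^2. \tag{1.1}$$

Signaling molecules often have similar diffusivities, and Rauch and Millonas [2] proposed that processes at cell membranes could supply the missing difference.

Pelz and Ward [3, 4] developed this proposal into a compartmental-reaction diffusion system. In 2-D [4] they applied matched asymptotic expansions to small, well-separated cells. For two cells and three specific kinetics, they then computed symmetry-breaking bifurcations controlled by the ratio $\rho$ of the inhibitor's membrane rate to the activator's. Their Rauch-Millonas (RM) example has $\rho=15$. Their FitzHugh-Nagumo (FN) example has $\rho=150$ and a diffusivity ratio of four. They left open a theory for closely spaced cells, for which their simulations suggested a smaller threshold.

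Later studies treat scalar dynamic boundaries in 1-D [5], oscillations of small cells in 3-D [6], and mean-field tissues in which a permeability is the bifurcation parameter [7]. We know of no result that gives the least possible $\rho$ over all geometries, or that gives stable patterns for general kinetics.

The goal of this paper is to provide both. With equal bulk diffusivities and degradation rates, our results are as follows.

1. **Onset of instability.** A symmetric steady-state with a stable activator-inhibitor Jacobian is stable for $1\le\rho\le\rho_T$, in every geometry and dimension. Two cells separated by a narrow gap bifurcate at a ratio that tends to $\rho_T$ (Theorems 3.1 and 3.3).
2. **Stable patterns for general kinetics.** Dissipative kinetics satisfying a mild nondegeneracy condition admit stable asymmetric patterns for every $\rho$ above an explicit value. This value is $\rho_T$ when the kinetics have nonpositive divergence, as in the RM example (Theorem 4.3).
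3. **The exact threshold for FN-type kinetics.** There is an explicit $\rho_S\le\rho_T$ such that no symmetric arrangement has an asymmetric steady-state when $\max(1,\rho)<\rho_S$, while some have stable ones when $\max(1,\rho)>\rho_S$ (Theorem 4.4).
4. **No differential transport is needed.** For suitable FN parameters, every symmetric arrangement of two or more cells has a stable asymmetric steady-state with $\rho=1$, for any common diffusivity (Corollary 4.6).

Several ideas come from earlier work. Common quadratic Lyapunov functions were applied to Turing's problem in [8]; see [9] for the $2\times2$ theory. States in which a few nodes differ from a uniform background were studied for network RD systems in [10, 11]. Patterns with equal coupling of all species have been observed in other models [12, 13]. The variational and skew-gradient structure of FN systems is classical [14, 15].

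The outline is as follows. In §2 we reduce the model exactly to the cell variables. In §3 we find the optimal ratio for linear instability. In §4 we construct stable asymmetric patterns and illustrate the results for RM and FN kinetics. In §5 we discuss what remains open.

## 2 Compartmental-reaction diffusion system

### 2.1 Model formulation

Let $\Omega\subset\mathbb R^n$, with $n\ge2$, be a bounded Lipschitz domain. The cells $\Omega_1,\dots,\Omega_m$ are Lipschitz domains with disjoint closures in $\Omega$ and membranes $\Gamma_j=\partial\Omega_j$. The bulk $\mathcal B=\Omega\setminus\bigcup_j\overline{\Omega}_j$ is assumed to be connected.

Write $W=(u,v)^T$ for the bulk species, $X_j=(\mu_j,\eta_j)^T$ for the intracellular species, and $F=(f,g)^T\in C^2$ for the kinetics. The model is

$$
\begin{aligned}
&\text{bulk:} &&\partial_tW=\mathsf D\Delta W-\mathsf SW \ \text{ in }\mathcal B,\qquad \partial_nW=0\ \text{ on }\partial\Omega,\\
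&\text{reaction fluxes:} &&\mathsf D\,\partial_{n_j}W=\mathsf d\,(W-X_j)\ \text{ on }\Gamma_j,\\
&\text{compartments:} &&\dot X_j=F(X_j)+\int_{\Gamma_j}\mathsf d\,(W-X_j)\,dS .
\end{aligned}\tag{2.1}
$$

Here $n_j$ points out of $\Omega_j$. The matrices $\mathsf D=\operatorname{diag}(D_u,D_v)$, $\mathsf S=\operatorname{diag}(\sigma_u,\sigma_v)$ and $\mathsf d=\operatorname{diag}(d_u,d_v)$ have positive diagonal entries, and $\rho\equiv d_v/d_u$. For disks of radius $\varepsilon$ this is the system used in all the examples of [4], with the factor $1/\varepsilon$ absorbed into $\mathsf d$.

We speak of **equal bulk transport** if $D_u=D_v$ and $\sigma_u=\sigma_v$, and of **identical transport** if also $\rho=1$.

**Definition 2.1.** A cell arrangement is **symmetric** if a group of isometries of $\Omega$ permutes the cells transitively. A steady-state is **symmetric** if $X_1=\dots=X_m$, and **asymmetric** otherwise.

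### 2.2 Exact construction of the steady-states

Consider one species with parameters $D,\sigma,d$. For $\mu\in\mathbb C^m$ and $\operatorname{Re}\lambda>-\sigma$, the Lax-Milgram theorem gives a unique $u\in H^1(\mathcal B)$ with

$$\int_{\mathcal B}\big(D\nabla u\cdot\nabla\bar w+(\sigma+\lambda)u\bar w\big)+d\sum_j\int_{\Gamma_j}(u-\mu_j)\bar w=0\quad\text{for all }w\in H^1(\mathcal B).$$

Define the $m\times m$ matrix $\Theta(\lambda)$ by $(\Theta(\lambda)\mu)_j=d\int_{\Gamma_j}(\mu_j-u)$. It is symmetric and analytic in $\lambda$.

Taking $w=u$ and the real part gives $\sum_j\int_{\Gamma_j}|u|^2\le\sum_j|\Gamma_j||\mu_j|^2$. Therefore

$$\|\Theta(\lambda)\|\le2d\max_j|\Gamma_j|. \tag{2.2}$$

For real $\lambda$ and $\mu$, Dirichlet's principle gives

$$\mu^T\Theta(\lambda)\mu=\min_{u\in H^1(\mathcal B)}\Big\{\int_{\mathcal B}\big(D|\nabla u|^2+(\sigma+\lambda)u^2\big)+d\sum_j\int_{\Gamma_j}(u-\mu_j)^2\Big\}. \tag{2.3}$$

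Write $\Theta_u(\lambda)$ and $\Theta_v(\lambda)$ for the two species, and omit the argument when $\lambda=0$. The steady-states of (2.1) correspond exactly to the solutions of

$$f(X_j)=(\Theta_u\mu)_j,\qquad g(X_j)=(\Theta_v\eta)_j,\qquad j=1,\dots,m. \tag{2.4}$$

In a symmetric arrangement both matrices commute with a transitive permutation group. They then have constant diagonals, and $\mathbf e=(1,\dots,1)^T$ is an eigenvector of each.

By (2.3), both matrices are positive definite and

$$\Theta_v\le\bar R\,\Theta_u,\qquad \bar R\equiv\max\{\rho,\ D_v/D_u,\ \sigma_v/\sigma_u\}. \tag{2.5}$$

For $J$ as in (1.1), define

$$\chi(\theta,R)\equiv\det\big(J-\theta\operatorname{diag}(1,R)\big)=R\theta^2-(RJ_{11}+J_{22})\theta+\det J .$$

This quadratic is positive for all $\theta\ge0$ if and only if $R<\rho_T(J)$. It takes negative values when $R>\rho_T(J)$. Put $a=J_{11}$, $b=-J_{22}$ and $k^2=-J_{12}J_{21}$, so that $\chi=(\theta-a)(b+R\theta)+k^2$.

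Inversion reverses the order of positive definite matrices. Using (2.5) and diagonalizing $\Theta_u$, we obtain

$$\Theta_u+k^2(b+\Theta_v)^{-1}\ \ge\ \Theta_u+k^2(b+\bar R\,\Theta_u)^{-1}\ >\ aI\qquad\text{if }\bar R<\rho_T(J). \tag{2.6}$$

### 2.3 Two limiting cell arrangements

The following limits are proved in Appendix A. Let $\Pi=\mathbf e\mathbf e^T/m$.

**Lemma 2.2.** *Both limits below hold locally uniformly on $\operatorname{Re}\lambda>-\sigma$.*

*(a) (Narrow gap.) Let $\Omega=(-1-h,1+h)\times(-h,1+h)$ and $\Omega_1=(h,1)\times(0,1)$, and let $\Omega_2$ be the mirror image of $\Omega_1$ in $x_1=0$. For fixed $D,\sigma,d$, we have $\Theta(\lambda)\to d\,(I-\Pi)$ as $h\to0$.*

*(b) (Ring pattern.) Let $\Omega$ be the unit disk, with $m$ circular cells of radius $\varepsilon$ equally spaced on the circle of radius $1/2$. Fix $r,\hat d>0$ and set $D=\log(1/\varepsilon)/(2\pi r)$ and $d=\hat d/(2\pi\varepsilon)$. As $\varepsilon\to0$,*

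$$\Theta(\lambda)\to\theta(I-\Pi)+\alpha(\lambda)\Pi,\qquad \theta=\frac1{r+1/\hat d},\qquad \alpha(\lambda)=\frac{\theta\pi(\sigma+\lambda)}{m\theta+\pi(\sigma+\lambda)} .$$

Part (b) uses the geometry and membrane scaling of [4], in the regime $D=\mathcal O(|\log\varepsilon|)$ studied in [16].

## 3 The linear stability analysis

Let $J_j$ be the Jacobian of $F$ in the $j$th cell at a steady-state. An eigenfunction $(X_1,\dots,X_m,W)$ of the linearization satisfies, for all test pairs $(Y_j,\Psi)$,

$$
\begin{aligned}
\lambda\Big(\sum_jY_j^*X_j+\int_{\mathcal B}\Psi^*W\Big)={}&\sum_jY_j^*J_jX_j-\int_{\mathcal B}\Big(\sum_i\partial_i\Psi^*\mathsf D\,\partial_iW+\Psi^*\mathsf SW\Big)\\
&-\sum_j\int_{\Gamma_j}(\Psi-Y_j)^*\mathsf d\,(W-X_j).
\end{aligned}\tag{3.1}
$$

We call the steady-state **stable** if there is no eigenvalue in $\operatorname{Re}\lambda\ge0$. The transport part of (2.1) is a negative self-adjoint operator with compact resolvent on $\mathbb R^{2m}\times L^2(\mathcal B)^2$, and $F$ acts on finitely many coordinates. By the principle of linearized stability [17, Theorem 5.1.1], a stable steady-state is locally exponentially stable for the nonlinear system.

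Eliminating $W$, the eigenvalues in $\operatorname{Re}\lambda\ge0$ are the roots of $\det\mathcal M(\lambda)$, where

$$\mathcal M(\lambda)\equiv\lambda I+\begin{pmatrix}\Theta_u(\lambda)&0\\0&\Theta_v(\lambda)\end{pmatrix}-\begin{pmatrix}\operatorname{diag}f_\mu(X_j)&\operatorname{diag}f_\eta(X_j)\\ \operatorname{diag}g_\mu(X_j)&\operatorname{diag}g_\eta(X_j)\end{pmatrix}. \tag{3.2}$$

We will use the following **persistence property**. In either limit of Lemma 2.2, suppose that the limiting form of (2.4) has a solution whose limiting determinant has no root in $\operatorname{Re}\lambda\ge0$. Then this solution is a limit of stable steady-states of (2.1).

To see this, note that $-\mathcal M(0)$ is the Jacobian of (2.4), so the implicit function theorem continues the solution. By (2.2), any roots in $\operatorname{Re}\lambda\ge0$ lie in a fixed half-disk. On that half-disk the determinants converge uniformly to a function without zeros.

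### 3.1 A lower bound for every geometry

A matrix is called Hurwitz if all its eigenvalues have negative real part.

**Theorem 3.1.** *Consider a symmetric steady-state of (2.1), in any geometry. Suppose its intracellular Jacobian satisfies $J_{11}>0\ge J_{22}$ and $\det J>0$, and write $\rho_T=\rho_T(J)$.*

*(a) If $\bar R<\rho_T$, then $\lambda=0$ is not an eigenvalue.*

*(b) If $J$ is Hurwitz, then $\rho_T>1$, and the steady-state is stable whenever*

$$\rho,\ D_v/D_u\in[1/\rho_T,\ \rho_T],\qquad \sigma_v/\sigma_u\in(1/\rho_T,\ \rho_T).$$

*In particular, with equal bulk transport there is neither a stationary nor an oscillatory instability for $1\le\rho\le\rho_T$.*

*Proof.* (a) Eliminating the inhibitor from $\mathcal M(0)$ leaves the matrix $\Theta_u+k^2(b+\Theta_v)^{-1}-aI$. It is positive definite by (2.6).

(b) Multiplying the inhibitor by a nonzero constant does not change $\mathsf D$, $\mathsf S$ or $\mathsf d$. We may therefore assume that

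$$J=\begin{pmatrix}a&-k\\k&-b\end{pmatrix},\qquad k>0,\quad b>a>0,\quad k^2>ab .$$

Put $R=\rho_T$. From (1.1), $\sqrt R>k/a>1$ and $Ra+b=2k\sqrt R$. Define

$$P\equiv\begin{pmatrix}1&-\gamma\\-\gamma&1\end{pmatrix},\qquad\gamma\equiv\frac{2\sqrt R}{1+R}<1 .$$

Then $P$ is positive definite and $\gamma k=(Ra+b)/(1+R)$. Writing $\operatorname{sym}$ for the symmetric part, we calculate

$$\operatorname{sym}(PJ)=\begin{pmatrix}a-\gamma k&\frac\gamma2(b-a)\\ \frac\gamma2(b-a)&\gamma k-b\end{pmatrix}=-\frac{b-a}{1+R}\begin{pmatrix}1&-\sqrt R\\-\sqrt R&R\end{pmatrix}\le0 .$$

For $s>0$, the matrix $\operatorname{sym}(P\operatorname{diag}(1,s))$ has positive trace and determinant $s-\gamma^2(1+s)^2/4$. It is thus positive semidefinite for $1/R\le s\le R$, and positive definite inside this interval. Hence

$$\operatorname{sym}(P\mathsf D)\ge0,\qquad \operatorname{sym}(P\mathsf d)\ge0,\qquad \operatorname{sym}(P\mathsf S)>0 .$$

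Now take $Y_j=PX_j$ and $\Psi=PW$ in (3.1). The real part gives

$$\operatorname{Re}\lambda\,\Big(\sum_jX_j^*PX_j+\int_{\mathcal B}W^*PW\Big)\le-\int_{\mathcal B}W^*\operatorname{sym}(P\mathsf S)\,W .$$

If $\operatorname{Re}\lambda\ge0$, this forces $W=0$. Equation (3.1) with $Y_j=0$ then gives $\sum_j\int_{\Gamma_j}\Psi^*\mathsf dX_j=0$ for every $\Psi$, so that every $X_j=0$. ∎

The same argument with $P=I$ gives a criterion that also applies to asymmetric states.

**Lemma 3.2.** *A steady-state is stable, for all transport parameters, if $f_\mu\le0$ and $g_\eta\le0$ in every cell, and $f_\eta<0<g_\mu$ have values independent of the cell.*

*Proof.* Rescale the inhibitor so that $f_\eta=-g_\mu$. Then $\operatorname{sym}J_j\le0$ for every $j$, and the last step above applies with $P=I$. ∎

### 3.2 Closely spaced cells attain the bound

**Theorem 3.3.** *Let $X_e$ be an equilibrium of $F$ whose Jacobian $J$ is Hurwitz with $J_{11}>0$. Fix any $\mathsf D$ and $\mathsf S$, any $\tau\in(0,\rho_T)$, and $d_u=\sqrt{\det J/\rho_T}$.*

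*For small $h$, the narrow-gap arrangement has a branch of symmetric steady-states for $|\rho-\rho_T|\le\tau$, which tends to $X_e$ as $h\to0$. The branch is stable at $\rho_T-\tau$ and unstable at $\rho_T+\tau$. Asymmetric steady-states bifurcate from it between these values.*

*Proof.* By Lemma 2.2(a), the symmetric part of (2.4) tends to $F(X)=0$. The implicit function theorem gives a locally unique symmetric branch near $X_e$.

Along this branch $\det\mathcal M$ is the product of an in-phase and an anti-phase factor. These tend to

$$\det(\lambda I-J)\qquad\text{and}\qquad\det\big(\lambda I+d_u\operatorname{diag}(1,\rho)-J\big),$$

respectively. The first has no root in $\operatorname{Re}\lambda\ge0$.

The matrix $J-d_u\operatorname{diag}(1,\rho)$ has negative trace. Since $d_u$ is the double root of $\chi(\cdot,\rho_T)$, its determinant is

$$\chi(d_u,\rho)=d_u(J_{11}-d_u)(\rho_T-\rho),$$

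and $d_u<J_{11}$ by (1.1). The persistence property gives stability at $\rho_T-\tau$. At $\rho_T+\tau$ we have $\det\mathcal M(0)<0$ for small $h$, whereas $\det\mathcal M(\lambda)>0$ for large real $\lambda$. So there is a positive eigenvalue.

The sign of $\det\mathcal M(0)$, and hence the Brouwer index of the symmetric solution, differs at the two endpoints. Homotopy invariance of the degree gives a bifurcation point between them. The bifurcating solutions are asymmetric because the symmetric ones are locally unique. ∎

For every fixed common diffusivity, the best possible threshold is therefore approached by bringing cells together. This gives a precise form to the numerical observation in [4, §4.4].

## 4 Stable asymmetric patterns

We first give a criterion for a ring pattern of cells. It involves only the kinetics.

**Definition 4.1.** Let $X_e$ be an equilibrium of $F$ with Hurwitz Jacobian $J$. A matrix $\mathsf T=\operatorname{diag}(\theta_u,\theta_v)$ with positive diagonal entries is **admissible** if there is an $X_o\ne X_e$ such that

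$$F(X_o)=\mathsf T(X_o-X_e),\qquad J-\mathsf T\ \text{ and }\ DF(X_o)-\mathsf T\ \text{ are Hurwitz}.$$

By the implicit function theorem, the admissible matrices form an open set.

**Proposition 4.2.** *Let $\mathsf T$ be admissible. Suppose that $\theta_v/\theta_u$ lies strictly between $1$ and $\rho$, or that $\theta_v/\theta_u=\rho=1$. For any $\sigma>0$ there are $\vartheta_0>0$ and $m_0$ with the following property.*

*For each $m\ge m_0$ there is a ring pattern of $m$ cells, with equal bulk transport, degradation rate $\sigma$ and membrane ratio $\rho$, that has:*

- *a stable symmetric steady-state near $X_e$;*
- *for every set $S$ of cells with $1\le|S|\le\vartheta_0m$, a stable asymmetric steady-state that is near $X_o$ on $S$ and near $X_e$ elsewhere.*

*The distances from $X_e$ and $X_o$ can be made arbitrarily small. The number of stable patterns grows exponentially with $m$.*

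*Proof.* We apply Lemma 2.2(b) with a common $r$, hence a common $D$, and with $\hat d_v=\rho\hat d_u$. For $\rho\ne1$ choose

$$\hat d_u=\frac{1-1/\rho}{1/\theta_u-1/\theta_v},\qquad r=\frac{\rho/\theta_v-1/\theta_u}{\rho-1}.$$

Both are positive by hypothesis. For $\rho=1$ choose $r=1/\hat d_u=1/(2\theta_u)$. In each case the two values of $\theta$ in the lemma are $\theta_u$ and $\theta_v$.

With $\bar X$ the mean of the $X_j$, the limiting form of (2.4) is

$$F(X_j)=\mathsf T(X_j-\bar X)+\mathsf A(0)\bar X,\qquad\mathsf A(\lambda)\equiv\operatorname{diag}\big(\alpha_u(\lambda),\alpha_v(\lambda)\big).$$

On $\operatorname{Re}\lambda\ge0$ the matrix $\mathsf A$ is bounded uniformly in $m$. It is $\mathcal O(1/m)$ on bounded sets.

Seek a solution with $X_j=Z_1$ on $S$ and $X_j=Z_0$ elsewhere. Then $\bar X=\vartheta Z_1+(1-\vartheta)Z_0$, where $\vartheta=|S|/m$. At $\vartheta=1/m=0$ the equations become

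$$F(Z_0)=0,\qquad F(Z_1)=\mathsf T(Z_1-Z_0).$$

They have the solution $(X_e,X_o)$, at which the Jacobian is block triangular with invertible diagonal blocks $J$ and $DF(X_o)-\mathsf T$. This solution continues to small $\vartheta$ and $1/m$.

The limiting matrix $\mathcal M(\lambda)$ splits into two parts. On perturbations supported in one group of cells and with zero sum, it acts as $\lambda I+\mathsf T-DF(Z_i)$. On perturbations that are constant in each group, it acts as a $4\times4$ matrix. As $\vartheta,1/m\to0$, this matrix tends locally uniformly to

$$\begin{pmatrix}\lambda I-J&0\\-\mathsf T&\lambda I+\mathsf T-DF(X_o)\end{pmatrix}.$$

The matrices $J$, $J-\mathsf T$ and $DF(X_o)-\mathsf T$ are all Hurwitz, and roots in $\operatorname{Re}\lambda\ge0$ are bounded uniformly in $m$. So there are no such roots when $\vartheta\le\vartheta_0$ and $m\ge m_0$. The case $S=\emptyset$ is the same, with $Z_1$ absent.

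Finally, fix $m$ and apply the persistence property to these finitely many solutions, taking $\varepsilon$ small. The continuation for $S=\emptyset$ is locally unique, so it is invariant under the rotations of the ring and hence symmetric. ∎

### 4.1 General activator-inhibitor kinetics

We make three assumptions.

- **(H1)** $F$ points strictly inward on the boundary of a closed rectangle $\mathcal Q$ with sides parallel to the axes. In its interior, $f_\eta\neq0$ and $g_\mu\ne0$.
- **(H2)** There is an interior equilibrium $X_e=(\mu_e,\eta_e)$ whose Jacobian $J$ is Hurwitz with $J_{11}>0$.
- **(H3)** With $\xi=(1,t)^T$, the following polynomial of degree at most three is not identically zero:
$$C(t)\equiv J_{21}\,D^2f(X_e)[\xi,\xi]+J_{12}\,t\,D^2g(X_e)[\xi,\xi].$$

For example, (H3) holds if $f_{\mu\mu}(X_e)\ne0$.

For $R>\rho_T$, let $\theta_+(R)$ be the larger root of $\chi(\cdot,R)$. Define

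$$\rho_1\equiv\inf\Big\{R>\rho_T:\ (1+R)\,\theta_+(R)>\max_{\mathcal Q}\,(f_\mu+g_\eta)\Big\}. \tag{4.1}$$

Since $\theta_+(R)\to J_{11}$ as $R\to\infty$, the number $\rho_1$ is finite. It equals $\rho_T$ if $f_\mu+g_\eta\le0$ on $\mathcal Q$.

**Theorem 4.3.** *Under (H1)–(H3), the conclusion of Proposition 4.2 holds for every $\rho>\rho_1$.*

*Proof.* For $R$ in the open set in (4.1), put $\mathsf T_0=\theta_+(R)\operatorname{diag}(1,R)$ and $t=(\theta_+-J_{11})/J_{12}$. The singular matrix $J-\mathsf T_0$ has the form

$$J-\mathsf T_0=\begin{pmatrix}-J_{12}t&J_{12}\\J_{21}&-J_{21}/t\end{pmatrix}.$$

Its right and left null vectors are $\xi=(1,t)^T$ and $(J_{21},J_{12}t)$. The value of $t$ determines $\mathsf T_0$, and hence $R$. By (H3), $C(t)$ therefore vanishes for at most three values of $R$. Choose $R<\rho$ in the set (4.1) with $C(t)\ne0$.

Let $F_{\mathsf T}(X)\equiv F(X)-\mathsf T(X-X_e)$. For every positive diagonal $\mathsf T$ this field points inward on $\partial\mathcal Q$, so its degree on $\mathcal Q$ is one.

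For $\mathsf T=\mathsf T_0$, a Lyapunov-Schmidt reduction along $X=X_e+s\xi+\mathcal O(s^2)$ gives the scalar function $\frac12C(t)s^2+o(s^2)$. This function does not change sign, so $X_e$ is an isolated zero of index zero. Consequently, for all $\mathsf T$ near $\mathsf T_0$, the degree of $F_{\mathsf T}$ on $\mathcal Q$ minus a fixed small ball about $X_e$ is one.

Consider the matrices $\mathsf T$ near $\mathsf T_0$ that satisfy

$$\det(J-\mathsf T)>0,\qquad1<\theta_v/\theta_u<\rho,\qquad\theta_u+\theta_v>\max_{\mathcal Q}(f_\mu+g_\eta). \tag{4.2}$$

They form an open set. It is nonempty, as it contains $\theta\operatorname{diag}(1,R)$ for $\theta$ slightly above $\theta_+$.

We next arrange that the zeros are nondegenerate. Since $f_\eta$ and $g_\mu$ do not vanish, a zero $X\ne X_e$ of $F_{\mathsf T}$ has both $\mu\ne\mu_e$ and $\eta\ne\eta_e$. It is therefore a preimage of $(\theta_u,\theta_v)$ under the map

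$$H(X)\equiv\Big(\frac{f(X)}{\mu-\mu_e},\ \frac{g(X)}{\eta-\eta_e}\Big).$$

At such a zero, $DF(X)-\mathsf T=\operatorname{diag}(X-X_e)\,DH(X)$. By Sard's theorem we can choose $\mathsf T$ satisfying (4.2) so that $(\theta_u,\theta_v)$ is a regular value of $H$.

All zeros outside the ball are then nondegenerate, and their indices sum to one. One of them, $X_o$, has $\det(DF(X_o)-\mathsf T)>0$. The trace of this matrix is negative by (4.2), so it is Hurwitz. The matrix $J-\mathsf T$ is also Hurwitz. Thus $\mathsf T$ is admissible, and Proposition 4.2 applies. ∎

**Rauch-Millonas kinetics.** With positive coefficients, these are

$$f=c_u-q_u\mu+\frac{a_1\mu}{b_1+\mu}-\frac{a_2\mu\eta}{b_2+\mu},\qquad g=c_v+w_v\mu-q_v\eta .$$

Assumption (H1) holds on $[0,M]\times[0,N]$ when $M>(c_u+a_1)/q_u$ and $N>(c_v+w_vM)/q_v$. Since $g$ is linear, the coefficient of $t$ in $C$ is $2w_vf_{\mu\eta}\ne0$, which gives (H3).

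Moreover, $f_\mu+g_\eta<a_1/b_1-q_v$. This bound equals $-1$ for the values $a_1=600$, $b_1=100$, $q_v=7$ used in [4]. Hence, at any stable equilibrium with $f_\mu>0$, stable asymmetric patterns exist for every $\rho>\rho_T$.

### 4.2 FitzHugh-Nagumo kinetics: the exact threshold

Consider

$$f=\phi(\mu)-\eta,\qquad g=\beta\mu-\delta\eta,\qquad\beta,\delta>0,\qquad\limsup_{|\mu|\to\infty}\phi(\mu)/\mu\le0. \tag{4.3}$$

The FN kinetics of [4] have $\phi(\mu)=\mu-q(\mu-2)^3+4$ and $\beta=\delta z$. For (4.3), the system (2.4) reduces to

$$(\mathcal L\mu)_j=\phi(\mu_j),\qquad\mathcal L\equiv\Theta_u+\beta(\delta+\Theta_v)^{-1}. \tag{4.4}$$

At a base value $\mu_0$, define the largest secant slope

$$\kappa(\mu_0)\equiv\sup_{\mu\ne\mu_0}\frac{\phi(\mu)-\phi(\mu_0)}{\mu-\mu_0}.$$

When $0<\kappa<\beta/\delta$, which we assume wherever $\rho_S$ appears, set

$$\rho_S(\mu_0)\equiv\rho_T\begin{pmatrix}\kappa&-1\\ \beta&-\delta\end{pmatrix}=\Big(\frac{\sqrt\beta+\sqrt{\beta-\delta\kappa}}{\kappa}\Big)^2. \tag{4.5}$$

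This depends continuously on $\mu_0$. Since $\kappa\ge\phi'(\mu_0)$, it is at most the Turing ratio of the true Jacobian. It can be finite even when $\phi'(\mu_0)\le0$, in which case Lemma 3.2 rules out any linear instability.

**Theorem 4.4.** *Assume (4.3) and equal bulk transport.*

*(a) Consider any cell arrangement with a symmetric steady-state $\mu_j=\mu_c$. If $\max(1,\rho)<\rho_S(\mu_c)$, there is no other steady-state.*

*(b) Let $X_e$ be an equilibrium of $F$ with Hurwitz Jacobian and $\phi'(\mu_e)<\kappa(\mu_e)$. If $\max(1,\rho)>\rho_S(\mu_e)$, the conclusion of Proposition 4.2 holds.*

*Proof.* (a) Here $\bar R=\max(1,\rho)$. Applying (2.6) to the matrix in (4.5) gives $\mathcal L>\kappa I$. If $\mu$ solves (4.4) and $\tilde\mu=\mu-\mu_c\mathbf e$, then

$$\tilde\mu^T\mathcal L\tilde\mu=\sum_j\tilde\mu_j\big(\phi(\mu_j)-\phi(\mu_c)\big)\le\kappa|\tilde\mu|^2 .$$

Hence $\tilde\mu=0$.

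(b) If $\rho>1$, choose $R$ with $\max(1,\rho_S)<R<\rho$. If $\rho\le1$, take $R=1$. In both cases $R\ge1$ and $R>\rho_S$.

Let $\Lambda(\theta)\equiv\theta+\beta/(\delta+R\theta)$. Since $R>\rho_S$, the minimum of $\Lambda$ over $\theta\ge0$ is less than $\kappa$. Since $\Lambda(0)=\beta/\delta>\kappa$, it is attained at some $\theta_*>0$. There $(\delta+R\theta_*)^2=R\beta\ge\beta$.

Let $\varsigma(\mu)$ be the secant slope of $\phi$ between $\mu_e$ and $\mu$. By Sard's theorem we can choose $\theta>\theta_*$ so that $\Lambda(\theta)$ is a regular value of $\varsigma$ on $\mathbb R\setminus\{\mu_e\}$ and

$$\phi'(\mu_e)<\Lambda(\theta)<\kappa .$$

Start at a point where $\varsigma>\Lambda(\theta)$ and move away from $\mu_e$. By (4.3), $\varsigma$ eventually falls to the positive value $\Lambda(\theta)$. At the first such point $\mu_o$ we have $(\mu_o-\mu_e)\varsigma'(\mu_o)<0$, and so

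$$\phi'(\mu_o)=\Lambda(\theta)+(\mu_o-\mu_e)\varsigma'(\mu_o)<\Lambda(\theta).$$

Set $\mathsf T=\theta\operatorname{diag}(1,R)$ and $\eta_o=\eta_e+\beta(\mu_o-\mu_e)/(\delta+R\theta)$. Substitution gives $F(X_o)=\mathsf T(X_o-X_e)$.

At both $X_e$ and $X_o$ we have $\phi'<\Lambda(\theta)$. Therefore

$$\det(DF-\mathsf T)=(\delta+R\theta)\big(\Lambda(\theta)-\phi'\big)>0,\qquad \operatorname{tr}(DF-\mathsf T)<\frac\beta{\delta+R\theta}-(\delta+R\theta)<0 .$$

Thus $\mathsf T$ is admissible, and Proposition 4.2 applies when $\rho\ge1$. When $\rho<1$, openness gives an admissible matrix with $\rho<\theta_v/\theta_u<1$, and the proposition applies again. ∎

For the cubic of [4],

$$\phi'(\mu_0)=1-3q(\mu_0-2)^2,\qquad\kappa(\mu_0)=1-\tfrac34q(\mu_0-2)^2 .$$

The condition $\phi'(\mu_e)<\kappa(\mu_e)$ therefore excludes only $\mu_e=2$. As an example, take

$$q=3/512,\qquad z=11/10. \tag{4.6}$$

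The only equilibrium is $\mu_e=10$. It has $\phi'=-1/8$ and $\kappa=23/32$, so that

$$\rho_S\le2\delta(2z-\kappa)/\kappa^2<6\delta .$$

For $\delta\le1/6$, which includes the value $\delta=0.1$ used in [4], stable asymmetric patterns exist **for every** $\rho>0$. In particular they exist with identical transport.

### 4.3 FitzHugh-Nagumo kinetics in a prescribed arrangement

Proposition 4.2 uses many cells and a large diffusivity. The next result needs neither. We take $\phi(\mu)=\mu-q(\mu-2)^3+4$ with $q>0$.

**Theorem 4.5.** *Consider any symmetric arrangement and any transport parameters. Suppose that $\mathcal L_{11}\le2/3$, and that every symmetric steady-state satisfies $q(\mu_c-2)^2<1-\mathcal L_{11}$. Then (2.1) has a stable asymmetric steady-state.*

*Proof.* The solutions of (4.4) are the critical points of

$$E(\mu)\equiv\tfrac12\mu^T\mathcal L\mu-\sum_j\int_0^{\mu_j}\phi .$$

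This function is coercive, so it has a global minimizer.

Fix all coordinates of the minimizer except $y=\mu_j-2$. All diagonal entries of $\mathcal L$ are equal. Up to an additive constant, $E$ therefore becomes

$$\tfrac q4(y^2-y_0^2)^2-cy,\qquad qy_0^2=1-\mathcal L_{11},$$

for some constant $c$. If $|y|<y_0$, then one of the points $\pm y_0$ gives a strictly smaller value. Hence the minimizer satisfies $q(\mu_j-2)^2\ge1-\mathcal L_{11}$ for every $j$.

By hypothesis, the minimizer is then not symmetric. Also $\phi'(\mu_j)\le3\mathcal L_{11}-2\le0$ in every cell, so it is stable by Lemma 3.2. ∎

**Corollary 4.6.** *Take the parameters (4.6) and any symmetric arrangement of $m\ge2$ cells. Fix arbitrary $D_u$, $D_v$ and $d_v$, and any $d_u\le1/(20|\Gamma_1|)$.*

*For all small $\delta$, and then all small $\sigma_u,\sigma_v$, there is exactly one symmetric steady-state. It is stable, and it coexists with a stable asymmetric steady-state. In particular, this holds with identical transport.*

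*Proof.* Consider (2.3) for the inhibitor with $\sigma=\lambda=0$. Since $\mathcal B$ is connected, the minimum vanishes only for constant vectors. Hence $\Theta_v\ge\theta_0$ on $\mathbf e^\perp$, for some $\theta_0>0$ independent of $\sigma_v$.

The test function $u=0$ gives $(\Theta_u)_{11}\le d_u|\Gamma_1|\le1/20$. For $\delta<\theta_0/44$ we obtain

$$\mathcal L_{11}=(\Theta_u)_{11}+\frac1m\operatorname{tr}\big[\delta z(\delta+\Theta_v)^{-1}\big]\le\frac1{20}+\frac z2+\frac{\delta z}{\theta_0}<\frac58 .$$

This bound is uniform in the degradation rates.

A constant test function shows that the eigenvalue of $\Theta$ on $\mathbf e$ is at most $\sigma|\mathcal B|/m$. As $\sigma_u,\sigma_v\to0$, the eigenvalue $\ell_0$ of $\mathcal L$ on $\mathbf e$ therefore tends to $z>1$.

Symmetric states solve $\phi(\mu_c)=\ell_0\mu_c$. Since $\phi'\le1<\ell_0$, the root is unique, and it tends to $10$. Thus $\phi'(\mu_c)\to-1/8$, and this state is stable by Lemma 3.2. Finally, $q(\mu_c-2)^2\to3/8$, which is below the uniform lower bound on $1-\mathcal L_{11}$. Theorem 4.5 applies. ∎

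## 5 Discussion

The membrane rate ratio governs two different thresholds.

For the loss of stability of a symmetric state, $\rho$ plays the role of Turing's diffusivity ratio. When the intracellular Jacobian is Hurwitz and $\rho\geq1$, no arrangement destabilizes the state below $\rho_T$, and closely spaced cells approach this value.

For the existence of stable asymmetric states, the relevant quantity for FN-type kinetics is $\rho_S$. It is built from secant slopes because these patterns have finite amplitude. When the inhibitor kinetics are slow, $\rho_S$ is less than one. The patterns then coexist with a stable symmetric state, and they require no difference in the transport of the two species.

Several questions remain open.

- For $\rho<1/\rho_T$ and equal bulk transport, Theorem 3.1 excludes zero eigenvalues but does not decide whether oscillatory instabilities occur.
- For general kinetics, $\rho_1$ is a sufficient ratio for stable patterns. We have found the exact threshold only for the class (4.3).
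- The Gierer-Meinhardt kinetics used in [4] have a Jacobian that is not Hurwitz, so among our theorems only Theorem 3.1(a) applies to them.
- It would be useful to extend Theorem 4.3 to a prescribed arrangement and diffusivity, as Theorem 4.5 does for FN kinetics.

## Appendix A: Proof of Lemma 2.2

In both limits $d|\Gamma_j|$ is bounded. By (2.2) and Vitali's theorem, it suffices to prove convergence of the quadratic form (2.3) for real $\lambda>-\sigma$. All terms in (2.3) are then nonnegative.

**(a)** For a lower bound, keep only the horizontal gradient in the gap $(-h,h)\times(0,1)$ and the two facing membranes. The Cauchy-Schwarz inequality on each horizontal segment gives

$$\mu^T\Theta\mu\ge\frac{(\mu_1-\mu_2)^2}{2/d+2h/D}.$$

For an upper bound, use the test function

$$u=\frac{\mu_1+\mu_2}2+\frac{\mu_1-\mu_2}2\,\operatorname{sgn}(x_1)\min\Big\{1,\frac{(|x_1|-h)_+}{\sqrt h}\Big\}.$$

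Its gradient is $\mathcal O(h^{-1/2})$ and is supported on a part of $\mathcal B$ of area $\mathcal O(h^{3/2})$. The facing membranes contribute $\frac d2(\mu_1-\mu_2)^2$, and all other terms are $\mathcal O(\sqrt h)$. Both bounds tend to $\frac d2(\mu_1-\mu_2)^2=d\,\mu^T(I-\Pi)\mu$.

**(b)** The claimed limit of (2.3) equals

$$\min_{c,\,c_1,\dots,c_m}\Big\{\pi(\sigma+\lambda)c^2+\sum_j\Big[\frac{(c_j-c)^2}r+\hat d\,(c_j-\mu_j)^2\Big]\Big\}. \tag{A.1}$$

Fix a small $r_1>0$, and let $\mathbf x_j$ be the cell centers.

For an upper bound, take $u=c$ outside the disks $|\mathbf x-\mathbf x_j|<r_1$. In the $j$th annulus take

$$u=c+(c_j-c)\frac{\log(r_1/|\mathbf x-\mathbf x_j|)}{\log(r_1/\varepsilon)} .$$

The gradient term on this annulus is $2\pi D(c_j-c)^2/\log(r_1/\varepsilon)$, which tends to $(c_j-c)^2/r$. The energy of $u$ therefore tends to the expression in braces in (A.1).

For a lower bound, note that the minimizers have bounded energy while $D\to\infty$. By Poincaré's inequality, any sequence of them has a subsequence that converges in $H^1$ to a constant $c$ outside the disks of radius $r_1$.

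Let $c_j$ and $c_j'$ be the means of the minimizer over the circles of radii $\varepsilon$ and $r_1$ about $\mathbf x_j$. Then $c_j'\to c$. By the Cauchy-Schwarz inequality, the $j$th annulus and membrane contribute at least

$$\frac{2\pi D\,(c_j-c_j')^2}{\log(r_1/\varepsilon)}+\hat d\,(c_j-\mu_j)^2\ \ge\ \frac{(c_j'-\mu_j)^2}{\log(r_1/\varepsilon)/(2\pi D)+1/\hat d}\ \longrightarrow\ \theta\,(c-\mu_j)^2 .$$

The remaining region contributes at least $\pi(1-mr_1^2)(\sigma+\lambda)c^2$ in the limit. Minimizing over $c$ and letting $r_1\to0$ gives (A.1). ∎
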